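# Nearly linear-time parallel algorithm for simulating dispersion-managed wavelength-division-multiplexed optical fiber systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lushnikov's parallel algorithm samples the Kerr nonlinearity at $M$ points of a fiber section and is $M/2$ times faster than the split-step method on $M$ CPUs. The required $M$ grows as the square of the bandwidth. Here the factor $M$ is removed from the total work. The four-wave-mixing integral for $N$ Fourier modes is computed to accuracy $\delta$ in $O(N\log N\log^2(N/\delta))$ operations, for any dispersion, dispersion slope and loss. A line with a fixed number of spans and fixed peak nonlinear phase is then simulated to root-mean-square relative error $\varepsilon$ in $N\varepsilon^{-2/3}$ operations, uniformly in bandwidth and time window. For the same guarantee, split-step methods of any order need $N\min(N,\varepsilon^{-2})$ operations. The last two counts omit logarithmic factors.

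*OCIS codes:* 060.2330, 060.4370, 190.4380, 000.4430.

Simulation of a wavelength-division-multiplexed (WDM) dispersion-managed line is expensive because the phases of four-wave mixing (FWM) oscillate rapidly along the fiber. The split-step method has to resolve these oscillations, so its step shrinks as the inverse square of the bandwidth [1,2]. Lushnikov [3] used the weakness of the nonlinearity to treat $M$ points of a section of length $L$ simultaneously on $M$ processors (CPUs), which gains a factor $M/2$ in time. His algorithm was later implemented with an arbitrary number of iterations [4] and extended to multimode fibers [5]. Like recent parareal algorithms [6], it distributes the work without reducing it.

Other approaches reduce the work under restrictions. Subband methods simplify the interaction between channels [7,8]. Fast nonlinear Fourier transforms require integrability [9]. Low-regularity integrators approximate the FWM phase [10,11] or sample it at random [12], and their error bounds involve Sobolev norms, which grow with the bandwidth.

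In this Letter all FWM products are summed in nearly linear time, with no grid along the fiber. The summation is then built into a propagation scheme whose error is bounded uniformly in dispersion, bandwidth and time window. Several known ideas are used: the integral formulation of Refs. [3,13], hierarchical interpolation from fast multipole methods [14,15], dyadic Fourier expansion of multilinear symbols [16], and Monte Carlo correction of a deterministic step [17].

The model is that of Ref. [3]. With loss and lumped gain absorbed into the nonlinear coefficient $c(z)\ge0$, the envelope obeys

$$
iu_z-\tfrac12\beta_2(z)u_{tt}-\tfrac i6\beta_3(z)u_{ttt}+c(z)F(u)=0,\qquad F(u)=|u|^2u. \tag{1}
$$

The line $0\le z\le Z$ consists of $J$ spans. In each span $\beta_2$ and $\beta_3$ are arbitrary real constants and $c\propto e^{-2\gamma z}$ with $\gamma\ge0$.

The field has period $T$ and is represented by $N\ge4$ modes, where $N$ is a power of 2:

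$$
u=\sum_{k=0}^{N-1}\hat u_ke^{-i\omega_kt},\qquad \omega_k=(k-N/2)\Delta,\qquad \Delta=2\pi/T.
$$

Such functions are called band-limited, and $\hat u_k=0$ for all other $k$. Pointwise operations are performed on $2N$ equally spaced times, which excludes aliasing of the cubic term. Let $\langle f,y\rangle$ be the grid average of $fy^*$, let $\|\cdot\|$ be the corresponding norm, and let $\|\cdot\|_\infty$ be the grid maximum. Let $\Pi$ be the orthogonal projection onto the band. Equation (1) becomes

$$
\frac{d\hat u_k}{dz}=i\varphi_k\hat u_k+ic\,\widehat{\Pi F(u)}_k,\qquad
\varphi_k=\tfrac12\beta_2\omega_k^2+\tfrac16\beta_3\omega_k^3, \tag{2}
$$

which conserves $\|u\|$. All errors below are measured against the exact solution of Eq. (2). Arithmetic is exact, and an elementary function counts as one operation. The letter $C$ denotes absolute constants.

Consider a step $0\le z\le\tau$ inside one span, and let $U(z)$ multiply the $k$th mode by $e^{i\varphi_kz}$. Then

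$$
u(z)=U(z)\Big[u(0)+i\int_0^z c(z')U(-z')\Pi F(u(z'))\,dz'\Big]. \tag{3}
$$

Substituting a linear wave $U(z')f$ into the integral gives the FWM integral

$$
R(f,\tau)=\int_0^\tau c(z)U(-z)\Pi F(U(z)f)\,dz. \tag{4}
$$

In Ref. [3] it is evaluated on $M$ nodes with the fast Fourier transform (FFT), in $O(MN\log N)$ operations. For $\beta_3=0$ and bandwidth $B=N\Delta$, equally spaced nodes create false resonances unless $M\gtrsim|\beta_2|\tau B^2/(8\pi)$. The first result eliminates $M$.

*For every band-limited $f$ and $0<\delta<1$, steps (i)–(iv) below give $R(f,\tau)$ with an error of norm at most $\delta\,\tau c(0)\|f\|^3$ in*

$$
O\big(N\log N\,\log^2(N/\delta)\big) \tag{5}
$$

*operations. The implied constant does not depend on $\beta_2,\beta_3,\gamma,\tau$ or $T$.*

To derive this, integrate over $z$ in Eq. (4). With $k_3=k_1+k_2-k$ and $g=2\gamma\tau$,

$$
\hat R_k=\tau c(0)\sum_{k_1,k_2}K(x)\hat f_{k_1}\hat f_{k_2}\hat f^*_{k_3},\qquad
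K(x)=\frac{e^{ix-g}-1}{ix-g}. \tag{6}
$$

Here $x=\tau(\varphi_{k_1}+\varphi_{k_2}-\varphi_{k_3}-\varphi_k)$ is the phase mismatch. In the variables $a=k_1-k$, $b=k_2-k$ and $s=k_1+k_2$ it factorizes:

$$
x=-\tau\Delta^2ab\,\big[\beta_2+\tfrac12\beta_3\Delta(s-N)\big]\equiv\lambda\,ab\,(s-s_0). \tag{7}
$$

The last factor may vanish, so the zero-dispersion wavelength may lie inside the band. For $\beta_3=0$ this factor is replaced by a constant.

The oscillation of $K$ is separated by the identity $K=K_0+e^{ix}K_1$, where

$$
K_0(x)=\frac{e^{ix-g-x^2}-1}{ix-g},\qquad K_1(x)=e^{-g}\,\frac{1-e^{-x^2}}{ix-g}.
$$

At $x=g=0$ set $K=K_0=1$ and $K_1=0$. The factor $e^{ix}$ describes linear propagation. If $S_j(f)$ denotes the sum in Eq. (6) with $K_j$ in place of $K$, then

$$
R(f,\tau)=\tau c(0)\big[S_0(f)+U(-\tau)S_1(U(\tau)f)\big]. \tag{8}
$$

Both new kernels are analytic and bounded in a complex double sector:

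$$
|K_0(x)|,\ |K_1(x)|\le3\qquad\text{for } |\mathrm{Im}\,x|\le|x|/2,\quad x\ne0. \tag{9}
$$

Indeed, put $\mu=\max(|x|,g)$. In the sector, $|ix-g|^2\ge|x|^2-g|x|+g^2\ge3\mu^2/4$ and $\mathrm{Re}\,x^2\ge|x|^2/2$. Hence $|1-e^{-x^2}|\le\min(2,\mu^2)$. Also $\mathrm{Re}(ix-g-x^2)\le1/8$, so the numerator of $K_0$ is bounded both by $1+e^{1/8}$ and by $e^{1/8}(|ix-g|+\mu^2)$. The first bound for $\mu\ge1$ and the second for $\mu\le1$ give Eq. (9).

Each sum $S_j$ is computed in four steps, with an interpolation order $n$ to be chosen below.

(i) Partition the cube of indices $(k,k_1,k_2)$ into dyadic cubes $I\times I_1\times I_2$, starting from the whole cube. In a cube of side $\ell$, call a factor $a$, $b$ or $s-s_0$ *far* if its modulus at the center is at least $12\ell$. For $\beta_3=0$ the third factor always counts as far. Sum cubes with $\ell=1$ directly. Keep a larger cube if at least two factors are far, and otherwise divide it into eight. Steps (ii)–(iv) are applied to each kept cube and are written first for the case in which $b$ and $s-s_0$ are far.

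(ii) Take $n$ Chebyshev points in each of the two intervals of length $\ell$ concentric with $I$ and $I_2$. Let $l_\alpha$ and $l'_{\alpha'}$ be their Lagrange polynomials. For all $a\in I_1-I$, compute by FFT

$$
W_{\alpha'}(a)=\sum_{k_2\in I_2}l'_{\alpha'}(k_2)\hat f_{k_2}\hat f^*_{k_2+a}.
$$

(iii) Regard $x=\lambda a(k_2-k)(k+k_2+a-s_0)$ as a function of $k,k_2$ at fixed $a$. Let $\kappa_{\alpha\alpha'}(a)$ be the value of $K_j(x)$ at the pair of Chebyshev points $(\alpha,\alpha')$. Form

$$
Y_\alpha(a)=\sum_{\alpha'}\kappa_{\alpha\alpha'}(a)W_{\alpha'}(a).
$$

(iv) For every $k\in I$, add to the output

$$
\sum_\alpha l_\alpha(k)\sum_{k_1\in I_1}Y_\alpha(k_1-k)\hat f_{k_1},
$$

computing the inner sums by FFT.

If $a$ and $s-s_0$ are the far factors, interchange $k_1$ and $k_2$. If $a$ and $b$ are the far factors, fix $s\in I_1+I_2$ and interpolate in $k,k_1$, with $x=\lambda(k_1-k)(s-k_1-k)(s-s_0)$. The sums in steps (ii) and (iv) are then

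$$
W_{\alpha'}(s)=\sum_{k_1\in I_1,\ s-k_1\in I_2}l'_{\alpha'}(k_1)\hat f_{k_1}\hat f_{s-k_1},
\qquad
\sum_\alpha l_\alpha(k)\sum_sY_\alpha(s)\hat f^*_{s-k},
$$

where $l'_{\alpha'}$ now refers to $I_1$. In every case the one factor of Eq. (7) that can be small is treated exactly, as the variable of a convolution.

The only approximation is the replacement of $K_j$ by its interpolant. Let the two interpolated variables range over complex discs of radius $\ell$ about their central values. The fixed variable is within $\ell$ of its own central value, so each far factor changes by at most $3\ell$. Its argument therefore changes by at most $\arcsin(1/4)<\pi/12$. Thus $x$ either vanishes identically, in which case interpolation is exact, or stays in the sector of Eq. (9).

The discs contain the Bernstein ellipses of parameter 3. For a function analytic and bounded by 3 in such an ellipse, $n$-point Chebyshev interpolation has error at most $18\cdot3^{-n}$. The interpolation operator has norm at most $n$ in the maximum norm (Ref. [18], Theorems 8.2 and 15.2). Interpolating in the two variables successively gives a kernel error of at most $\delta_n=18(n+1)3^{-n}$. By Young's inequality, the error in $S_j$ is at most

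$$
\delta_n\Big(\sum_k|\hat f_k|\Big)^2\|f\|\le\delta_nN\|f\|^3 .
$$

It suffices to make $2N\delta_n\le\delta$, so $n=O(\log(N/\delta))$.

It remains to count the cubes. In a cube that is divided, two of the three factors are smaller than $12\ell$ at the center. For a given $I$, any two such conditions leave at most $24^2$ choices of $(I_1,I_2)$. Consequently only $O(N/\ell)$ cubes of side $\ell$ occur. Each costs $O(n\ell\log\ell+n^2\ell)$ operations. Summing over the $1+\log_2N$ values of $\ell$ proves Eq. (5).

This calculation is parallel. Assign one CPU to each pair $(\ell,\alpha)$. Its FFTs take $O(N\log N)$ operations and need no communication. Step (iii) and the final addition of the outputs take $O(nN)$ operations and transferred numbers per CPU. Hence $O(\log N\log(N/\delta))$ CPUs compute $R$ in time $O(N\log(N/\delta))$, and no FFT is divided between processors. The algorithm of Ref. [3] needs $M$ CPUs to reach time $O(N\log N)$. If FFTs are divided as well, in an ideal shared memory, the time falls in inverse proportion to the number of CPUs down to $O(\log(N/\delta))$.

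No restriction on $\tau$ has been used. One evaluation per span therefore gives the nonlinear term of the path-averaged equation [13], or the complete first-order perturbation model of a line [19].

Now consider the full nonlinear problem. Let $p$ be a known bound on the exact solution, $\|u(z)\|_\infty\le p$ for $0\le z\le Z$, and define $z_{nl}=1/(p^2\max c)$. Dispersion can focus a small numerical error into a high peak, so a similar bound cannot be assumed for the computed field. To control such peaks, introduce a limiter and a saturated nonlinearity:

$$
\Gamma(\xi)=\xi\min(1,2p/|\xi|),\qquad \tilde F(\xi)=|\Gamma(\xi)|^2\xi .
$$

Divide the spans into steps of length $\tau\le h$, at most $J+Z/h$ steps in all. Starting from $f=u(0)$, advance the computed field over each step as follows.

(v) Draw $\zeta$ uniformly from $[0,\tau]$, independently of earlier steps. Compute $R(f,\tau)$ and $R(f,\zeta)$ by steps (i)–(iv) with $\delta=(h/z_{nl})^2$.

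(vi) Evaluate at $z=\zeta$ the functions

$$
w(z)=U(z)f,\qquad v(z)=U(z)[f+iR(f,z)],\qquad o(z)=w(z)-\Gamma(w(z)).
$$

(vii) Form

$$
\tilde f=f+iR(f,\tau)+U(-\zeta)\Pi\Big\{i\tau c(\zeta)\big[\tilde F(v(\zeta))-\tilde F(w(\zeta))\big]-o(\zeta)\Big\}. \tag{10}
$$

(viii) Replace $f$ by $\Pi\Gamma(U(\tau)\tilde f)$.

The square bracket in Eq. (10) estimates the second iteration of Ref. [3] from a single sample. The term $o$ removes the overshoot of the field at the sampled point. The second result bounds the error of this scheme, with $\mathbb E$ denoting the average over the random points.

*If $h\le z_{nl}/(C\log^8N)$, the output $f_Z$ satisfies*

$$
\big(\mathbb E\|f_Z-u(Z)\|^2\big)^{1/2}\le Ce^{CZ/z_{nl}}\Big(\frac h{z_{nl}}\Big)^{3/2}\log^4N\;\|u(0)\|. \tag{11}
$$

No smoothness of the signal is assumed, and neither the dispersion map nor $T$ enters the bound.

The proof uses the following estimate. For any grid function $q$ and any band-limited $y$,

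$$
\frac1\tau\int_{-\tau}^{\tau}\big\|(U(z)\Pi q)\,(U(z)y)\big\|^2dz\le\Lambda^2\|q\|_\infty^2\|y\|^2,\qquad \Lambda=C\log^2N\ge1. \tag{12}
$$

By continuity it is enough to prove this for $\beta_3\ne0$. Put $\psi=\Pi q$, insert the weight $e^{1-|z|/\tau}$, and extend the integral to the whole axis with the same $\varphi_k$. The left side is then at most

$$
2e\sum_{k,k_1,k_2}\frac{1}{1+x^2}\,\hat\psi_{k_1}\hat y_{k_2}\hat\psi^*_{k_3}\hat y^*_k .
$$

If $1/(1+x^2)$ is replaced by $e^{i(\theta_1a+\theta_2b+\theta_3s)}$, the sum becomes the average over the period of a product of time shifts of $\psi,y,\psi^*,y^*$. Its modulus is then at most $\max_t|\psi|^2\|y\|^2$. The usual bound for the Dirichlet kernel gives $\max_t|\psi|\le C\log N\,\|q\|_\infty$. It is therefore enough to write $1/(1+x^2)$ as a superposition of these exponentials with total absolute weight $O(\log^2N)$.

On the set $ab=0$ the function equals 1. The indicator of $a=0$ is the average of $e^{i\theta a}$ over $\theta$, and likewise for $b$, so this set contributes weight at most 3. For $ab\ne0$, use a smooth dyadic partition of unity $\chi(2^{-j}a)\chi(2^{-j'}b)$, with $\chi$ supported in $1/2\le|a|\le2$. It has $O(\log^2N)$ relevant terms. By Eq. (7), a shift and a rescaling turn every term into the same function,

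$$
\frac{\chi(a)\chi(b)}{1+a^2b^2s^2}.
$$

This function and all its derivatives are integrable on $\mathbb R^3$, so its Fourier transform is integrable. The $L^1$ norm of the transform is unchanged by shifts and rescalings of the function. This proves Eq. (12).

To prove Eq. (11), choose units with $p=\max c=1$, so that $z_{nl}=1$ and $h\Lambda^4\le1$. Consider one step, condition on the previous ones, and suppose first that $R$ is evaluated exactly. For functions of $z$ on this step write

$$
[y]^2=\frac1\tau\int_0^\tau\|y(z)\|^2dz,\qquad
\|y\|_V=\|y(0)\|+\int_0^\tau\big\|\partial_z\big(U(-z)y(z)\big)\big\|dz,
$$

where the second norm is used only for band-limited $y$. Define

$$
\eta=f-u(0),\qquad d=u-Uu(0),\qquad r=w-u=U\eta-d,\qquad \nu=\|u\|,\qquad \rho=\|\eta\|+\tau\nu .
$$

Equation (3) gives $\|d\|_V\le\tau\nu$, and hence $\|r\|_V\le\rho$. For every band-limited $y(z)$,

$$
[uy]\le\|y\|_V,\qquad [wy]\le2\Lambda\|y\|_V,\qquad [ry]\le3\Lambda\|y\|_V,\qquad [dy]\le\tau\Lambda\|y\|_V. \tag{13}
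$$

The first inequality holds because $|u|\le1$. For the second, write $U(-z)y(z)$ as its initial value plus the integral of its derivative. This bounds $|y|$ pointwise by a superposition of moduli of linear waves with total norm $\|y\|_V$. Then apply Minkowski's inequality and Eq. (12), noting that $f=\Pi q$ with $\|q\|_\infty\le2$ by step (viii). The third inequality follows from the first two. The fourth follows like the second, using $|d(z)|\le\int_0^\tau|U(z-z')\Pi F(u(z'))|\,dz'$ and $|F(u)|\le1$.

Next let

$$
D(z)=\int_0^zc\,U(-z')\Pi\big(F(w)-F(u)\big)dz'.
$$

Pointwise, $|F(w)-F(u)|\le\frac32(|w|^2+|u|^2)|r|$. For a band-limited unit vector $y$, Eq. (13) gives

$$
|\langle D(z),y\rangle|\le\tfrac32\tau\big([wr][w\,Uy]+[ur][u\,Uy]\big)\le8\tau\Lambda^2\rho .
$$

Since $v-u=U(\eta+iD)$ and $v-w=d+iUD$, it follows that

$$
\|D\|\le8\tau\Lambda^2\rho,\qquad\|v-u\|\le\|\eta\|+8\tau\Lambda^2\rho,\qquad\|v-w\|\le9\Lambda^2\rho. \tag{14}
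$$

Step (viii) cannot increase the error, because $\Gamma$ and $\Pi$ do not increase distances and both leave $u(\tau)$ fixed. So the error $\eta'$ after the step satisfies $\|\eta'\|\le\|\eta+A-X\|$, where

$$
A=iD(\tau)+i\tau c(\zeta)U(-\zeta)\Pi\big(\tilde F(v(\zeta))-\tilde F(w(\zeta))\big),\qquad X=U(-\zeta)\Pi\,o(\zeta).
$$

Expanding the square gives

$$
\|\eta'\|^2\le\|\eta\|^2+2\,\mathrm{Re}\langle A,\eta\rangle-2\,\mathrm{Re}\langle X,\eta\rangle+5\|A\|^2+\tfrac54\|X\|^2 . \tag{15}
$$

The function $\tilde F$ has Lipschitz constant 12, so Eq. (14) implies $\|A\|\le C\tau\Lambda^2\rho$. Also $\mathbb E\|X\|^2\le[o]^2$. The two inner products need more care, since $\Lambda$ must be kept out of the exponent in Eq. (11).

For the first, use $\tilde F(u)=F(u)$ and $F(w)-\tilde F(w)=Gw$, where $G=\max(|w|^2-4,0)$. Then

$$
\mathbb EA=i\int_0^\tau c\,U(-z)\Pi\big(\tilde F(v)-\tilde F(u)+Gw\big)dz .
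$$

In the last term substitute $w=U\eta+u-d$. Because $G$ is real, $U\eta$ contributes nothing to $\mathrm{Re}\langle iGw,U\eta\rangle$. Wherever $G\neq0$ one has $|w|>2$ and $|r|\ge|w|/2$. Hence $G\le2|w||o|$ and $G\le4|r|^2$. Apply the first of these bounds to the term with $u$ and the second to the term with $d$. Equations (13) and (14) yield

$$
\begin{aligned}
\mathbb E\,\mathrm{Re}\langle A,\eta\rangle
&\le12\tau\|\eta\|\big(\|\eta\|+8\tau\Lambda^2\rho\big)+2\tau[o][w\,U\eta]+4\tau[dr][r\,U\eta]\\
&\le12\tau\|\eta\|^2+4\tau\Lambda\rho\,[o]+C\tau^2\Lambda^2\rho^2 .
\end{aligned}\tag{16}
$$

For the second inner product, note that wherever $o\ne0$ it has the phase of $w$, and $|w|=|o|+2$. Since $U\eta=w-u+d$,

$$
\mathrm{Re}\big(o\,(U\eta)^*\big)\ge|o|\big(|o|+1-|d|\big)\ge|o|^2-\tfrac14|o||d|^2 .
$$

Equation (13) gives $[d^2]\le\tau\Lambda\rho$, so

$$
\mathbb E\,\mathrm{Re}\langle X,\eta\rangle\ge[o]^2-\tfrac14\tau\Lambda\rho\,[o]. \tag{17}
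$$

Insert Eqs. (16) and (17) into Eq. (15). The terms containing $[o]$ add up to at most $9\tau\Lambda\rho[o]-\frac34[o]^2\le27\tau^2\Lambda^2\rho^2$. Using $\rho^2\le2\|\eta\|^2+2\tau^2\nu^2$ and $\tau\Lambda^4\le1$, one finds

$$
\mathbb E\|\eta'\|^2\le(1+24\tau)\|\eta\|^2+C\tau^2\Lambda^4\rho^2\le(1+C\tau)\|\eta\|^2+C\tau h^3\Lambda^4\nu^2 . \tag{18}
$$

Finally, restore the error in $R$. Since $\|f\|\le\min(2,\nu+\|\eta\|)$ and $\delta=h^2$, this error changes $\tilde f$ by at most $C\tau h^2(\nu+\|\eta\|)$. The inequality $\|y+y'\|^2\le(1+\tau)\|y\|^2+(1+1/\tau)\|y'\|^2$ shows that the last bound of Eq. (18) still holds with a larger $C$. Iterating it from $\eta=0$ proves Eq. (11).

If the computed wave $w$ never exceeds $2p$, then $o=G=0$ and Eq. (12) is not needed. In that case the logarithms disappear from Eq. (11) and from the condition on $h$.

By Eqs. (5) and (11), a root-mean-square (rms) relative error $\varepsilon\le1/2$ is reached in

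$$
O\Big(\big(J+\log^8N+\varepsilon^{-2/3}\log^{8/3}N\big)\,N\log N\,\log^2(N/\varepsilon)\Big) \tag{19}
$$

operations, with a constant that depends only on $Z/z_{nl}$.

For comparison with Ref. [3], take $Z\sim z_{nl}$ and $J\lesssim z_{nl}/L$. The nominal error of that algorithm is then $\varepsilon=(L/z_{nl})^2$. Both it and the split-step method perform of order $Mz_{nl}/L$ FFTs. Up to logarithms, Eq. (19) corresponds to $(z_{nl}/L)^{4/3}$ FFTs. The gain is therefore $M(L/z_{nl})^{1/3}$, up to logarithms, on a *single* CPU, and the parallel gain described after Eq. (5) comes in addition.

One may ask whether better nodes, random steps or a higher order would give the older methods the same scaling. The third result shows that they would not. Consider a split-step scheme with real substeps, or iterations of Eq. (3) on quadrature nodes as in Refs. [3–5]. In either case the cubic term of the output is obtained by replacing $R$ with

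$$
R_Q(f)=\sum_{j=1}^Q\mu_j\,U(-z_j)\Pi F(U(z_j)f).
$$

The nodes and weights may be random, but are assumed independent of the input. The absolute weights accumulated in any stage are assumed to add up to at most $C\tau$.

*For each $N$ there is a single span on which such a method, if it has rms relative error at most $\varepsilon\le1/2$ for all inputs with $Z\le z_{nl}$, must use*

$$
Q\ge\min\Big(\frac N4,\ \frac{1}{C\varepsilon^2\log^4(1/\varepsilon)}\Big) \tag{20}
$$

*nodes.*

Take $Z=\tau$, $c=1$, $\beta_3=0$ and $\beta_2\Delta^2\tau=4\pi/N$. The walk-off across the band is then $2T$. For $a=N/2$, $|b|<N/2$ and $k=\max(0,-b)$, all four modes lie in the band and $x=-2\pi b$. At these points $K=1$ if $b=0$ and $K=0$ otherwise.

The kernel of $R_Q$ is $K_Q(x)=\tau^{-1}\sum_j\mu_je^{ixz_j/\tau}$. Suppose $Q\le N/4$. The $2Q\times2Q$ matrix with entries $K_Q(2\pi(m-m'))$ has rank at most $Q$, whereas the same matrix for $K$ is the identity. Their difference acts as minus the identity on a subspace of dimension at least $Q$, so the squared moduli of its entries sum to at least $Q$. Hence $\mathbb E|K_Q-K|^2\ge1/(4Q)$ at $x=-2\pi b$ for some $|b|<N/2$.

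If $b=0$, let $f$ be one tone of unit amplitude. Otherwise take unit tones at $k_1,k_2,k_3$ with phases $\theta_1,\theta_2,\theta_3$. In the $k$th mode of $R_Q-R$, the coefficient of $e^{i(\theta_1+\theta_2-\theta_3)}$ is $2\tau(K_Q-K)$. Averaging over the phases shows that, in either case, some fixed $f$ with $\sum_k|\hat f_k|\le3$ satisfies

$$
\big(\mathbb E\|R_Q(f)-R(f,\tau)\|^2\big)^{1/2}\ge\frac{\tau}{2\sqrt Q}. \tag{21}
$$

Now launch $(\xi/\tau)^{1/2}f$ with $\xi>0$. The output error divided by $(\xi/\tau)^{1/2}$ is a power series $H(\xi)=\sum_{m\ge1}H_m\xi^m$, with $H_1=iU(\tau)(R_Q-R)/\tau$. The norm $\sum_k|\hat f_k|$ is submultiplicative and is not increased by $U$ or $\Pi$. In this norm the exact and numerical series are both majorized by the series solution of $Y=3+C\xi Y^3$. Therefore $\|H_m\|\le C_1^m$ for a constant $C_1$, which can be taken to be at least 14.

Put $\xi_0=1/(2C_1)$. For $\xi\le\xi_0$, Eq. (3) in the same norm gives $\tau\|u\|_\infty^2\le9\xi/(1-18\xi)\le1$, so these inputs have $Z\le z_{nl}$. By assumption, the rms norm of $H$ is then at most $\sqrt3\,\varepsilon$ on $[0,\xi_0]$. Truncating the series at degree $m_0=\lceil\log_2(1/\varepsilon)\rceil$ adds at most $\varepsilon$.

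Markov's inequality bounds the derivative of a polynomial of degree $m_0$ on $[0,\xi_0]$ by $2m_0^2/\xi_0$ times its maximum, and by duality it holds in any normed space. It bounds the rms norm of $H_1$ by $C\varepsilon\log^2(1/\varepsilon)$. Together with Eq. (21), this proves Eq. (20). For $\varepsilon=N^{-1/2}$, for example, these methods need $N^2$ operations, whereas Eq. (19) gives $N^{4/3}$, both up to logarithms.

The results are asymptotic, and no simulations are reported. The constants, particularly the number of cubes in step (i), are large and have not been optimized. No gain in actual running time is claimed for the example of Ref. [3], where $M=2^9$, and locating the crossover requires an implementation. The exponential in Eq. (11) is a worst-case factor. At fixed bandwidth and $\varepsilon\to0$, a high-order method that resolves every oscillation eventually becomes cheaper than Eq. (19).

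In summary, the complete FWM integral of a span can be computed in nearly linear time, whatever the number of oscillations it contains. For a given number of spans, nonlinear phase and accuracy, the total work of a WDM simulation is nearly linear in the number of Fourier modes. The factor $M$, previously shared among $M$ processors, is replaced by powers of a logarithm.
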